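\documentclass[a4paper]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dist}{\operatorname{dist}}
\title{Exact Quasi-neutral Reduction of a Coinfection System,\\ Uniformly in Time and in the Number of Strains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When $N$ similar strains circulate in an SIS model with coinfection, their frequencies approximately follow a replicator equation. Le, Gjini and Madec proved this for variation of size $\epsilon$ in five traits, for fixed $N$ and on bounded intervals of slow time. We replace this approximation by an exact reduction valid for all time. If $\epsilon\le c(1-1/R_0)$, with $c$ an absolute constant, every solution with infection present is exponentially asymptotic to exactly one solution of a nonlinear replicator equation. The constants depend neither on $N$ nor on the neutral parameters, errors are measured relative to the abundance of each strain, and the condition on $\epsilon$ is optimal up to the value of $c$. The classical replicator equation is then accurate up to slow times of order $\log(1/\epsilon)$. This window is optimal in general, and it becomes infinite for trajectories that converge to a linearly stable equilibrium. Finally, we treat the degenerate case where only transmission from mixed coinfection varies. We compute the second-order term, and we show with an exact Lyapunov function that, under a uniform precedence effect, the predicted neutral cycles do not survive in the full system.
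\end{abstract}

\section{Introduction}

A host is often colonized by more than one strain of a pathogen. A model that records ordered pairs among $N$ strains has $N^2+N+1$ equations, so its analysis calls for a reduction. Gjini and Madec \cite{GM,MG} found one for similar strains that differ in their co-colonization interactions: on a slow time scale, strain frequencies follow a replicator equation. Le, Gjini and Madec \cite{LGM} extended it to simultaneous variation in five traits, with an error $O(\epsilon)$. Later work carried the reduction to continuous space \cite{LM}, to patches \cite{MG2} and to structured host populations \cite{MCG}.

To our knowledge, the available error estimates all concern a fixed number of strains and a bounded interval of slow time. This restricts their use. Coexistence and exclusion are statements about $t\to\infty$. The reduction matters most when $N$ is large, and an absolute error $O(\epsilon)$ says nothing about a strain of frequency below $\epsilon$. Moreover, when only the transmission probabilities from mixed coinfection vary, the replicator equation is structurally unstable, and the next term of the expansion is left uncomputed in \cite[Section 4.4]{LGM}.

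In this article, we remove these restrictions for the model of \cite{LGM}. We show that the system has a globally attracting invariant simplex, on which it is exactly a replicator equation with a nonlinear fitness. The simplex exists as soon as $\epsilon$ is below an absolute constant times the endemic prevalence, whatever the number of strains and the intensity of coinfection. We then determine for how long the linear fitness of \cite{LGM} can replace the exact one.

Several ideas come from elsewhere. The model, its neutral equilibria and the first-order fitness are those of \cite{MG,LGM}. For fixed parameters and unquantified small $\epsilon$, local slow manifolds with asymptotic phase are the subject of Fenichel's theory \cite{Fen}, which was applied to weak selection in \cite{NHB}. The resulting picture resembles Hirsch's carrying simplex \cite{Hir}, but we use no monotonicity. We rely on the cone and squeezing argument from the theory of inertial manifolds \cite{FST,Rob}. The main work is to find variables and norms in which this argument applies to every solution with absolute constants.

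Section \ref{s2} presents the system and the new variables. Section \ref{s3} lists the steps of the reduction and states the main results, which are proved in Section \ref{s4}. Section \ref{s5} gives consequences for long-time outcomes, the example showing that the logarithmic window is optimal, and the analysis of the degenerate case. Section \ref{s6} concludes.

\section{System, methods and results}\label{s2}

\subsection{The SIS coinfection model with $N$ strains}

Let $S$, $I_i$ and $I_{ij}$ be the proportions of hosts that are susceptible, colonized by strain $i$, and colonized by $i$ and then by $j$. The system of \cite{LGM} is
\begin{equation}\label{sys}
\left\{\begin{aligned}
\dot I_i&=\beta_iJ_iS-m_iI_i-I_i\sum_jk_{ij}\beta_jJ_j,\\
\dot I_{ij}&=k_{ij}\beta_jI_iJ_j-m_{ij}I_{ij},
\end{aligned}\right.
\qquad J_i=I_i+\sum_j\big(p_{ij}I_{ij}+(1-p_{ji})I_{ji}\big),
\end{equation}
with $S=1-T$, $T=I+D$, $I=\sum_iI_i$ and $D=\sum_{i,j}I_{ij}$. Here $\beta_i$ is a transmission rate, $m_i$ and $m_{ij}$ are sums of clearance and mortality rates, and $k_{ij}$ is a co-colonization factor. A host of type $ij$ transmits its first strain with probability $p_{ij}$.

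We write $\cX$ for the set of nonnegative states $X=(S,(I_i),(I_{ij}))$ of total mass one with $T>0$. Since $\sum_iJ_i=T$, the \emph{frequencies} $z_i=J_i/T$ form a point of the simplex $\Sigma=\{z\in\R_+^N:\sum_iz_i=1\}$. Strain $i$ is \emph{present} if $z_i>0$.

\subsection{Quasi-neutral parameters and the replicator approximation}

We choose the time unit so that the reference removal rate is $m=1$. The reference transmission rate is then $R_0$. For $R_0>1$ and $k>0$, let
\begin{equation}\label{par}
\begin{gathered}
\beta_i=R_0(1+\epsilon b_i),\quad m_i=1+\epsilon\nu_i,\quad m_{ij}=1+\epsilon u_{ij},\quad p_{ij}=\tfrac12+\epsilon\omega_{ij},\quad k_{ij}=k(1+\epsilon\alpha_{ij}),\\
|b_i|,\ |\nu_i|,\ |u_{ij}|,\ |\omega_{ij}|,\ |\alpha_{ij}|\le1 .
\end{gathered}
\end{equation}
The arrays $\nu,u,\alpha$ are those of \cite{LGM} multiplied by $\gamma/m$, $\gamma/m$, $1/k$, where $\gamma$ is the reference clearance rate. The bounds only fix the scale of $\epsilon$. We assume $\epsilon\le1/4$ unless stated otherwise. Put
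\[
\rho=R_0-1,\qquad \delta=1-\frac1{R_0},\qquad \chi=1+k\rho,\qquad \theta=1-\frac1\chi,\qquad \ell_0=1-\frac{\theta(1-\theta)}2,\qquad \eta=\frac\epsilon\delta .
\]
Note that $\delta\le\min(1,\rho)$ and $\theta\chi=\chi-1=k\rho$. The endemic totals of the neutral system ($\epsilon=0$) are
\[
S^*=1/R_0,\qquad T^*=\delta,\qquad I^*=(1-\theta)T^*,\qquad D^*=\theta T^*,
\]
and its endemic equilibria are $X^*(z)=(S^*,(I^*z_i),(D^*z_iz_j))$, $z\in\Sigma$. In the slow time $\tau=\epsilon t$, the replicator equation of \cite{LGM} is
\begin{equation}\label{rep}
\frac{dz_i}{d\tau}=z_if_i^0(z),\qquad f_i^0(z)=(Bz)_i-z^TBz,
\end{equation}
where
\begin{equation}\label{B}
2\ell_0B_{ij}=2b_i-(1-\theta)(2-\theta)\nu_i-\theta(u_{ij}+u_{ji})+2\theta(\omega_{ij}-\omega_{ji})+\theta\big(\alpha_{ji}-(1-\theta)\alpha_{ij}\big).
\end{equation}
The invasion fitnesses of \cite{LGM} are given by $\Theta\lambda_i^j=B_{ij}-B_{jj}$, and $|B_{ij}|\le7$. The main theorem of that paper fixes $N$, the parameters, the initial state and $0<\tau_0<\tau_1$. It provides a solution $\hat z$ of \eqref{rep} such that
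\begin{equation}\label{old}
\sup_{\tau_0\le\tau\le\tau_1}\|X(\tau/\epsilon)-X^*(\hat z(\tau))\|_1=O(\epsilon)\qquad(\epsilon\to0).
\end{equation}
Our proofs do not use \eqref{old}. Throughout, $c$, $C$ and the constants implied by $O(\cdot)$ are absolute unless stated otherwise.

\subsection{New variables and the slow-fast form}\label{s23}

We describe each strain by its frequency and by the composition of the hosts that transmit it:
\[
n=\frac T{T^*},\qquad s=\frac S{S^*}=1+\rho(1-n),\qquad a_i=\chi\frac{I_i}{J_i},\qquad q_{ij}=\frac{I_{ij}}{J_i},\qquad q'_{ij}=\frac{I_{ji}}{J_i}.
\]
A bar denotes an average, $\bar x=\sum_iz_ix_i$, and we set $w_i=a_i-\bar a$. Let $K_{ij}=(1+\epsilon\alpha_{ij})(1+\epsilon b_j)$, so that $k_{ij}\beta_jJ_j=\theta\chi nK_{ij}z_j$. From \eqref{sys} we obtain $\dot J_i=G_iJ_i$, where
\begin{align}
G_i&=s(1+\epsilon b_i)-1-\epsilon M_i+\theta n\sum_jz_j\big((1-p_{ji})K_{ji}a_j-(1-p_{ij})K_{ij}a_i\big),\label{G}\\
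M_i&=(1-\theta)\nu_ia_i+\sum_j\big(p_{ij}u_{ij}q_{ij}+(1-p_{ji})u_{ji}q'_{ij}\big).\notag
\end{align}
With $F_i=G_i-\bar G$, the system becomes
\begin{equation}\label{lift}
\left\{\begin{aligned}
\dot z_i&=z_iF_i,\qquad \dot n=n\bar G,\\
\dot a_i&=\chi s(1+\epsilon b_i)-\big(1+\epsilon\nu_i+G_i+\theta\chi n(Kz)_i\big)a_i,\\
\dot q_{ij}&=\theta nK_{ij}a_iz_j-(1+\epsilon u_{ij}+G_i)q_{ij},\\
\dot q'_{ij}&=\theta nK_{ji}a_jz_j-(1+\epsilon u_{ji}+G_i)q'_{ij}.
\end{aligned}\right.
\end{equation}
These equations remain meaningful when some $z_i$ vanish. We study them on the set $\cY$ of points $Y=(z,n,a,q,q')$ with $z\in\Sigma$, $0<n\le1/\delta$, $a,q,q'\ge0$ and
\begin{equation}\label{con}
\Pi_i:=(1-\theta)a_i+\sum_j\big(p_{ij}q_{ij}+(1-p_{ji})q'_{ij}\big)=1,\qquad z_iq_{ij}=z_jq'_{ji}.
\end{equation}
On $\cY$ we have $s\ge0$, $a_i\le\chi$, $\sum_j(q_{ij}+q'_{ij})\le4$ and $|M_i|\le1$.

The set $\cY$ is forward invariant. Indeed, $\dot\Pi_i=(1+G_i)(1-\Pi_i)$, and $z_iq_{ij}-z_jq'_{ji}$ solves a linear homogeneous equation. Nonnegativity is preserved, and $\bar G<0$ when $s=0$. The formulas
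\begin{equation}\label{proj}
I_i=T^*nz_i(1-\theta)a_i,\qquad I_{ij}=T^*nz_iq_{ij}=T^*nz_jq'_{ji}
\end{equation}
map $\cY$ onto $\cX$, and solutions of \eqref{lift} to solutions of \eqref{sys}. To lift a state in which strain $i$ is absent, take $a_i=\chi$ and $q_{ij}=q'_{ij}=0$.

We now isolate the perturbation. Let $A_{ij}=\alpha_{ij}+b_j+\epsilon\alpha_{ij}b_j$ and $L_{ij}=A_{ij}-2\omega_{ij}K_{ij}$, so that $K_{ij}=1+\epsilon A_{ij}$ and $2(1-p_{ij})K_{ij}=1+\epsilon L_{ij}$. Define
\[
g_i=sb_i-M_i+\frac{\theta n}2\sum_jz_j(L_{ji}a_j-L_{ij}a_i),\qquad h_i=sb_i-a_i\big((1-\theta)\nu_i+\theta n(Az)_i\big).
\]
Then $G_i=s-1-\frac{\theta n}2w_i+\epsilon g_i$ and $\bar g=s\bar b-\bar M$. With $P=(1-\theta)s+\theta n$, the equation for $a_i$ reads
\[
\dot a_i=\chi\big[s-Pa_i+\epsilon(h_i-(1-\theta)\bar ga_i)\big]-a_iF_i .
\]
Since $\dot{\bar a}=\sum_iz_i(\dot a_i+a_iF_i)$, we obtain the exact slow-fast form
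\begin{equation}\label{sf}
\left\{\begin{aligned}
F_i&=-\tfrac12\theta nw_i+\epsilon(g_i-\bar g),\\
\dot s&=-\rho\dot n=-\rho n(s-1+\epsilon\bar g),\\
\dot{\bar a}&=\chi\,[\,s-P\bar a+\epsilon e\,],\\
\dot w_i&=\chi\,[-P_iw_i+\epsilon e_i\,],
\end{aligned}\right.
\end{equation}
where
\[
P_i=P-\tfrac12\theta(1-\theta)na_i,\qquad e=\bar h-(1-\theta)\bar g\bar a,\qquad e_i=h_i-\bar h-(1-\theta)\big(\bar gw_i+a_i(g_i-\bar g)\big).
\]
The parameters $\rho$ and $\chi$, which may be arbitrarily large, multiply whole equations in \eqref{sf}. Every sum over strains is weighted by $z$, $q$ or $q'$. These two features make the constants below absolute.

\section{From the slow-fast form to an exact reduction}\label{s3}

\subsection{Steps of the reduction}

The four lemmas of this subsection are proved in Section \ref{s4}. The first one confines the dynamics. For $\sigma>0$ let
\[
\cB=\big\{Y\in\cY:\ |s-1|\le\sigma\delta,\ \ |\bar a-1|\le3\sigma,\ \ \max_i|w_i|\le\sigma\delta\big\}.
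\]

\begin{lmm}\label{l1}
Let $\sigma$ be below a suitable absolute constant and $\epsilon\le\sigma^2\delta$. Then $\cB$ is compact and forward invariant. Every solution in $\cY$ lies in $\cB$ for
\begin{equation}\label{tstar}
t\ge t_*:=\frac{C_\sigma}{\delta}\Big(1+\log^+\frac{T^*}{T(0)}\Big),
\end{equation}
where $C_\sigma$ depends only on $\sigma$.
\end{lmm}

Next we compare two solutions $Y$ and $\tilde Y$. Writing $\Delta$ for differences, put
\[
U=\|\Delta z\|_1,\quad V_1=\frac{\max(|\Delta s|,\|\Delta w\|_\infty)}\delta,\quad V_2=|\Delta\bar a|,\quad V_3=\max_i\sum_j\big(|\Delta q_{ij}|+|\Delta q'_{ij}|\big),
\]
and $E=U+V_1+V_2+V_3$. Note that $E=0$ only if $Y=\tilde Y$.

\begin{lmm}\label{l2}
There are absolute constants $\sigma>0$ and $C_1\ge1$ with the following property. Let $\epsilon\le\sigma^2\delta$ and $V=\max\big(16C_1V_1,\,V_2,\,V_3/(12C_1)\big)$. Two solutions lying in $\cB$ on $[t_0,t_1]$ satisfy $|\dot U|\le\frac\delta8\max(U,V)$ almost everywhere. If moreover $V(t_1)>U(t_1)$, then
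\[
U(t)\le V(t)\le Ce^{-\delta(t-t_0)/4}\qquad(t_0\le t\le t_1).
\]
\end{lmm}

From now on $\sigma$ is this constant and $\epsilon\le\sigma^2\delta$. Let $\varphi_t$ be the semiflow of \eqref{lift}, and $\cM=\bigcap_{t\ge0}\varphi_t(\cB)$.

\begin{lmm}\label{l3}
The set $\cM$ is compact and invariant, and $z:\cM\to\Sigma$ is a bijection. Two solutions in $\cM$ satisfy $V\le U$ and $U(t)\le e^{\delta|t-t'|/8}U(t')$ for all real $t,t'$. For every solution $Y$ in $\cY$ there is a solution $\tilde Y$ in $\cM$ such that $E(t)\le Ce^{-\delta(t-t_*)/4}$ for $t\ge t_*$.
\end{lmm}

On $\cM$, all the variables are therefore Lipschitz functions of $z$. For a function $\phi$ on $\Sigma$ we set $\|\phi\|=\sup|\phi|+\operatorname{Lip}\phi$, where $\Sigma$ carries the $\ell^1$ distance.

\begin{lmm}\label{l4}
On $\cM$, for every $i$,
\[
\|s-1\|+\|w_i\|+\|F_i\|\le C\epsilon,\qquad \|n-1\|+\|a_i-1\|\le C\eta,\qquad \|F_i-\epsilon f_i^0\|\le C\epsilon\eta .
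\]
\end{lmm}

\subsection{Main results}

We measure the discrepancy between two states in the compartments that carry strain $i$ by
\[
\dist_i(X,\tilde X)=\frac1{T^*}\Big(|I_i-\tilde I_i|+\sum_j\big(|I_{ij}-\tilde I_{ij}|+|I_{ji}-\tilde I_{ji}|\big)\Big).
\]
In particular $\|X-\tilde X\|_1\le2T^*\sum_i\dist_i(X,\tilde X)$.

\begin{thm}[Exact reduction]\label{t1}
There are absolute constants $c,C>0$ such that the following holds for all $N\ge1$, $R_0>1$ and $k>0$, and all parameters \eqref{par} with
\begin{equation}\label{thr}
0<\epsilon\le c\,(1-1/R_0).
\end{equation}
There exist Lipschitz maps $\Phi:\Sigma\to\cX$ and $f^\epsilon:\Sigma\to\R^N$, with $\sum_iz_if_i^\epsilon(z)=0$, that have these properties.
\begin{enumerate}
\item[(i)] The state $\Phi(z)$ has frequencies $z$, and $\Phi(z(\epsilon t))$ solves \eqref{sys} whenever
\begin{equation}\label{exact}
\boxed{\ \frac{dz_i}{d\tau}=z_if_i^\epsilon(z),\qquad 1\le i\le N.\ }
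\end{equation}
\item[(ii)] We have $\|f_i^\epsilon-f_i^0\|\le C\eta$, and the components of $\Phi(z)$ are
\[
S=S^*(1+O(\epsilon)),\qquad I_i=I^*z_i(1+O(\eta)),\qquad I_{ij}=D^*z_iz_j(1+O(\eta)).
\]
\item[(iii)] For every solution $X$ of \eqref{sys} in $\cX$, there is exactly one solution $\tilde z$ of \eqref{exact} such that, for all $i$ and all $t\ge t_*$,
\begin{equation}\label{track}
\boxed{\ \dist_i\big(X(t),\Phi(\tilde z(\epsilon t))\big)\le C\,\tilde z_i(\epsilon t)\,e^{-T^*(t-t_*)/4}.\ }
\end{equation}
The same strains are present in $X$ and in $\tilde z$.
\end{enumerate}
\end{thm}

Condition \eqref{thr} is optimal up to the value of $c$. Indeed, take $N=1$, $b_1=-1$, no other perturbation, and $\epsilon=1-1/R_0$. Then $\dot T=-T^2$, so there is no endemic equilibrium and (i) fails.

\begin{thm}[Range of validity of the replicator equation]\label{t2}
Assume \eqref{thr}, and let $X$ and $\tilde z$ be as in Theorem \ref{t1}(iii).
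\begin{enumerate}
\item[(i)] Let $\hat z$ solve \eqref{rep} with $\hat z(0)=\tilde z(0)$. For all $i$, and all $t\ge t_*$ with $\epsilon t\le C^{-1}\log(1/\eta)$,
\[
\dist_i\big(X(t),X^*(\hat z(\epsilon t))\big)\le C\,\hat z_i(\epsilon t)\big(\eta\,e^{C\epsilon t}+e^{-T^*(t-t_*)/4}\big).
\]
\item[(ii)] Let $z^0$ be the limit of the frequencies in the neutral system started at $X(0)$, and let $\hat z^0$ solve \eqref{rep} with $\hat z^0(0)=z^0$. There is $C'$, depending only on $R_0$, $k$ and a positive lower bound for $T(0)$, such that $\|\tilde z(0)-z^0\|_1\le C'\epsilon$ and
\[
\|X(t)-X^*(\hat z^0(\epsilon t))\|_1\le C'\big(\epsilon\,e^{C\epsilon t}+e^{-T^*t/4}\big)\qquad(t\ge0).
\]
\item[(iii)] Fix $X(0)$ and all parameters except $\epsilon$. Suppose that $\hat z^0$ converges to an equilibrium of \eqref{rep} that is linearly stable in $\Sigma$. Then, for small $\epsilon$, $X(t)$ converges to an equilibrium, and
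\[
\|X(t)-X^*(\hat z^0(\epsilon t))\|_1\le C''\big(\epsilon+e^{-T^*t/4}\big)\qquad(t\ge0),
\]
with $C''$ independent of $\epsilon$ and $t$.
\end{enumerate}
\end{thm}

Part (ii) contains \eqref{old}, with a constant independent of $N$. Proposition \ref{p-log} shows that the logarithmic window in (i) is optimal up to a constant factor, however the solution of \eqref{rep} is chosen.

\section{Proofs and explicit computations}\label{s4}

In the next two subsections, $C$ does not depend on $\sigma$. The functions that we differentiate are locally Lipschitz in time, and differential inequalities hold almost everywhere.

\subsection{The absorbing region: proof of Lemma \ref{l1}}

\emph{Prevalence.} We have $|\bar g|\le2+|s-1|$. If $|s-1|\ge\sigma\delta$, this gives $\epsilon|\bar g|\le(2\sigma+\sigma^2)|s-1|\le\frac12|s-1|$. Then $\dot n$ has the sign of $s-1=\rho(1-n)$, and $|\dot n|\ge\frac\rho2n|1-n|$. So the set $\{|s-1|\le\sigma\delta\}$ is forward invariant, and outside it $|1-1/n|$ decays at rate at least $\rho/2$.

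Outside this set we also have $|1-n|>\sigma/R_0$, hence $|1-1/n|\ge\sigma/(2R_0)$. The entry time is therefore at most
\[
\frac2\rho\Big(\log^+\frac1{n(0)}+\log\frac{2R_0}\sigma\Big).
\]
This has the form \eqref{tstar}, because $\log R_0\le\rho$ and $\delta\le\min(1,\rho)$. From that time on, $|n-1|\le\sigma$.

\emph{A bound on $a_i$.} Since $a_i\le\chi$ and $1-p_{ij}\le3/4$, formula \eqref{G} gives $G_i\ge-C\sigma-\frac34\theta\chi n(Kz)_i$. Hence
\[
1+\epsilon\nu_i+G_i+\theta\chi n(Kz)_i\ge(1-C\sigma)\big(1+\tfrac14\theta\chi\big)\ge\chi/5,
\]
and $\dot a_i\le\chi(2-a_i/5)$. The bound $a_i\le12$ is thus preserved. It holds after one more unit of time, because $10+\chi e^{-\chi/5}\le12$.

\emph{The variables $\bar a$ and $w$.} Now $|e|,|e_i|\le C$, $P\ge1-\sigma$ and $|s-P|\le2\sigma$. Also $P_i\ge(1-\theta)s+\theta n/2\ge1/3$, since $(1-\theta)a_i\le1$. By \eqref{sf},
\[
\frac d{dt}|\bar a-1|\le\chi\big[-(1-\sigma)|\bar a-1|+2\sigma+C\sigma^2\big],\qquad \frac d{dt}|w_i|\le\chi\big[-\tfrac13|w_i|+C\sigma^2\delta\big].
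\]
For small $\sigma$, the bounds $|\bar a-1|\le3\sigma$ and $|w_i|\le\sigma\delta$ are preserved. They are reached within a time $C\log(1/(\sigma\delta))\le C_\sigma/\delta$.

Finally, on $\cB$ we have $a_i\le1+4\sigma$ and $n\ge1-\sigma$. So the three steps apply to any solution starting in $\cB$, and $\cB$ is forward invariant and compact. \qed

\subsection{Squeezing: proof of Lemma \ref{l2}}

We have $|\Delta n|=|\Delta s|/\rho\le V_1$ and $|\Delta a_i|\le V_1+V_2$. We also use $|\Delta\bar x|\le U\|x\|_\infty+\|\Delta x\|_\infty$. On $\cB$, the functions $g_i,h_i,e,e_i,P,P_i$ are therefore bounded by $C$, and their differences are bounded by $CE$. Moreover $n,P,P_i\ge1/2$. By \eqref{sf} and $G_i=F_i+s-1+\epsilon\bar g$,
\begin{equation}\label{FG}
|F_i|+|G_i|\le C\sigma\delta,\qquad |\Delta F_i|+|\Delta G_i|\le C\delta(V_1+\sigma E).
\end{equation}
Subtracting the equations \eqref{sf} for the two solutions gives
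\begin{align*}
\Delta\dot s&=-\rho\big[n\Delta s+\epsilon n\Delta\bar g+(\tilde s-1+\epsilon\tilde{\bar g})\Delta n\big],\\
\Delta\dot w_i&=\chi\big[-P_i\Delta w_i-\tilde w_i\Delta P_i+\epsilon\Delta e_i\big],\\
\Delta\dot{\bar a}&=\chi\big[-P\Delta\bar a+\Delta s-\tilde{\bar a}\Delta P+\epsilon\Delta e\big],
\end{align*}
where $|\Delta P|\le V_1$. We subtract the equations for $z,q,q'$ in \eqref{lift} in the same way and use \eqref{FG}. For small $\sigma$ and an absolute constant $C_1\ge1$, we obtain
\begin{equation}\label{diff}
\begin{aligned}
|\dot U|&\le C_1\delta(V_1+\sigma E),\\
\tfrac d{dt}|\Delta s|&\le\rho\big[-\tfrac12|\Delta s|+C_1\sigma\delta E\big],\\
\tfrac d{dt}|\Delta w_i|&\le\chi\big[-\tfrac12|\Delta w_i|+C_1\sigma\delta E\big],\\
\dot V_2&\le\chi\big[-\tfrac12V_2+C_1(V_1+\sigma E)\big],\\
\dot V_3&\le-\tfrac12V_3+C_1(U+V_1+V_2).
\end{aligned}
\end{equation}
In the last line, a term $C\sigma V_3$ has been absorbed into the damping, whose coefficient is at least $1-C\sigma$.

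With $V$ as in the statement, $E\le15C_1\max(U,V)$. We fix $\sigma$ so small that $\sigma E\le\max(U,V)/(64C_1^2)$ and $|F_i|\le\delta/8$ on $\cB$. The first line of \eqref{diff} then gives $|\dot U|\le\frac\delta8\max(U,V)$.

Suppose that $V\ge U$, and consider an entry that realizes the maximum defining $V$.
\begin{itemize}
\item If it is $16C_1|\Delta s|/\delta$ or $16C_1|\Delta w_i|/\delta$, its derivative is at most $(-\frac12+\frac14)V$ times $\rho$ or $\chi$.
\item If it is $V_2$, its derivative is at most $\chi(-\frac12+\frac1{16}+\frac1{64})V$.
\item If it is $V_3/(12C_1)$, its derivative is at most $(-\frac12+\frac3{12})V$.
\end{itemize}
Since $\delta\le\min(\rho,1)$ and $\chi\ge1$, we conclude that $\dot V\le-\frac\delta4V$ whenever $V\ge U$. In particular $V-U$ is nonincreasing on any interval where it is nonnegative. So $V(t_1)>U(t_1)$ forces $V>U$ on all of $[t_0,t_1]$. The estimate follows, because $V\le C$ on $\cB\times\cB$. \qed

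\subsection{The invariant simplex: proof of Lemma \ref{l3}}

The compact sets $\varphi_t(\cB)$ decrease with $t$, and each $\varphi_t$ is injective. Hence $\varphi_t(\cM)=\cM$, and solutions in $\cM$ exist for all real times. If two of them had $V>U$ at some time, Lemma \ref{l2} with $t_0\to-\infty$ would give $V=0$ at that time, a contradiction. Thus $V\le U$ on $\cM$. It follows that $z$ is injective on $\cM$ and that $|\dot U|\le\delta U/8$.

For surjectivity, let $\iota(z)\in\cY$ be the point with frequencies $z$, $n=1$, $a_i=\chi$ and $q=q'=0$. For each $t$, the map sending $z$ to the frequencies of $\varphi_t(\iota(z))$ is continuous and maps each face of $\Sigma$ into itself. Such a map is onto: its linear homotopy to the identity preserves the boundary, so it has degree one. By Lemma \ref{l1}, each $\varphi_t(\cB)$ therefore meets each fibre of $z$. By compactness, so does $\cM$.

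Finally, let $Y$ be a solution in $\cY$. For $t_1>t_*$, let $Y^{t_1}$ be the solution in $\cM$ that has the same frequencies as $Y$ at time $t_1$. Either the two solutions coincide, or $V(t_1)>0=U(t_1)$. In both cases Lemma \ref{l2} gives $E(t)\le Ce^{-\delta(t-t_*)/4}$ on $[t_*,t_1]$. Along a sequence $t_1\to\infty$, the points $Y^{t_1}(t_*)$ converge in $\cM$. The solution through their limit is the required $\tilde Y$. \qed

\subsection{The fitness on the simplex: proof of Lemma \ref{l4}}\label{s44}

In this subsection $O(\cdot)$ refers to the norm $\|\cdot\|$. This norm is submultiplicative, and $\|\bar x\|\le2\max_i\|x_i\|$. All the estimates follow from one observation.

\begin{lmm}\label{lR}
Let $\phi,\psi$ be Lipschitz maps from $\Sigma$ to a finite-dimensional normed space. Let $\ell\ge1/2$ be a scalar function with $\|\ell\|\le C$, and let $\varrho\ge\delta$ be a constant. If $\dot\phi=-\varrho(\ell\phi-\psi)$ along all solutions in $\cM$, then $\|\phi\|\le C\|\psi\|$.
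\end{lmm}

\begin{proof}
Since $\phi$ is bounded along complete solutions,
\[
\phi(z(0))=\int_{-\infty}^0\varrho\,e^{-\varrho\int_t^0\ell}\,\psi(z(t))\,dt ,
\]
so $\sup|\phi|\le2\sup|\psi|$. The difference $\Delta\phi$ along two solutions obeys the same formula with $\psi$ replaced by $\Delta\psi-\tilde\phi\,\Delta\ell$. By Lemma \ref{l3}, this term is at most $C\|\psi\|U(0)e^{\delta|t|/8}$. To finish, note that $\int_0^\infty\varrho e^{-\varrho t/2+\delta t/8}dt\le8/3$.
\end{proof}

On $\cM$ we have $E\le CU$, so $n,a_i,g_i,e,e_i,P,P_i$ are all $O(1)$. Lemma \ref{lR}, applied to the equations for $s-1$ and $w_i$ in \eqref{sf}, gives $s-1=O(\epsilon)$ and $w_i=O(\epsilon)$. Hence $n-1=O(\epsilon/\rho)=O(\eta)$ and $F_i,G_i=O(\epsilon)$. Next,
\begin{align*}
\tfrac d{dt}(\bar a-1)&=-\chi\big[P(\bar a-1)-\theta(s-n)-\epsilon e\big],\\
\tfrac d{dt}(q_{ij}-\theta z_j)&=-(q_{ij}-\theta z_j)+\theta z_j(nK_{ij}a_i-1-F_j)-(\epsilon u_{ij}+G_i)q_{ij}.
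\end{align*}
The first equation gives $a_i-1=O(\eta)$. The second then gives $(q_{ij}-\theta z_j)_j=O(\eta)$ as a map into $\ell^1$, and the same holds for $q'$.

Consequently $P_i=\ell_0+O(\eta)$, $g_i=g_i^0+O(\eta)$ and $h_i=h_i^0+O(\eta)$, where
\begin{align*}
g_i^0&=b_i-(1-\theta)\nu_i+\frac\theta2\sum_jz_j\big(-u_{ij}-u_{ji}+\alpha_{ji}-\alpha_{ij}+b_i-b_j+2\omega_{ij}-2\omega_{ji}\big),\\
h_i^0&=b_i-(1-\theta)\nu_i-\theta\sum_jz_j(\alpha_{ij}+b_j).
\end{align*}
It follows that $e_i=e_i^0+O(\eta)$, with $e_i^0=h_i^0-\bar h^0-(1-\theta)(g_i^0-\bar g^0)$. This is a polynomial of degree at most two with bounded coefficients, so its derivative along the flow is $O(\epsilon)$. Thus $\phi=w_i-\epsilon e_i^0/\ell_0$ satisfies $\dot\phi=-\chi[\ell_0\phi+O(\epsilon\eta)]$, and Lemma \ref{lR} gives
\begin{equation}\label{w1}
w_i=\epsilon e_i^0/\ell_0+O(\epsilon\eta).
\end{equation}
We insert this into $F_i$ and use $2\ell_0+\theta(1-\theta)=2$:
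\[
F_i=\frac\epsilon{2\ell_0}\Big[(2g_i^0-\theta h_i^0)-(2\bar g^0-\theta\bar h^0)\Big]+O(\epsilon\eta).
\]
By \eqref{B}, the difference $2g_i^0-\theta h_i^0-2\ell_0(Bz)_i$ does not depend on $i$. Hence $F_i=\epsilon f_i^0+O(\epsilon\eta)$. \qed

\subsection{Proof of Theorem \ref{t1}}

Take $c\le\sigma^2$. Let $\Phi(z)$ be the image under \eqref{proj} of the point of $\cM$ above $z$, and let $f^\epsilon=F/\epsilon$ at that point. Then (i) holds.

Lemma \ref{l4} gives all of (ii) except the estimate for $I_{ij}$. Along a solution in $\cM$,
\[
I_{ij}(0)=\int_{-\infty}^0e^{m_{ij}t}\,\theta\chi K_{ij}\,n(t)I_i(t)z_j(t)\,dt .
\]
Here $\theta\chi I^*=D^*$, $I_i=I^*z_i(1+O(\eta))$ and $z_i(t)=z_i(0)e^{O(\epsilon|t|)}$. If $c$ is small enough, the integral equals $D^*z_i(0)z_j(0)(1+O(\eta))$.

For (iii), lift $X$ to a solution $Y$ and take $\tilde Y$ from Lemma \ref{l3}. We write $\tilde z$ for its frequencies, for the moment as a function of $t$. We have $|\Delta z_i|\le Ce^{-\delta(t-t_*)/4}$. Since $|F_i|\le\delta/8$ on $\cB$, a nonzero frequency decays at rate at most $\delta/8$. So $z_i$ and $\tilde z_i$ are either both zero, or both positive with $z_i/\tilde z_i\to1$. In the second case, \eqref{FG} gives
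\[
\Big|\log\frac{z_i(t)}{\tilde z_i(t)}\Big|\le\int_t^\infty|\Delta F_i|\le Ce^{-\delta(t-t_*)/4}\qquad(t\ge t_*).
\]
Together with the bound on $E$ and \eqref{proj}, this proves \eqref{track}.

If two solutions of \eqref{exact} satisfy \eqref{track}, their distance $U$ decays at rate $\delta/4$. By Lemma \ref{l3}, they coincide. \qed

\subsection{Proof of Theorem \ref{t2}}

\emph{Part (i).} Let $H=\max_i|\log(\tilde z_i/\hat z_i)|$, the maximum being over the strains present. Then $\|\tilde z-\hat z\|_1\le2H$. By Theorem \ref{t1}(ii), $dH/d\tau\le C(\eta+H)$, so $H\le\eta e^{C\tau}$. In the stated window $H\le1$, and therefore $|\tilde z_i-\hat z_i|\le2H\hat z_i$. We combine this with Theorem \ref{t1}(ii), \eqref{track} and the inequality
\[
\dist_i\big(X^*(\tilde z),X^*(\hat z)\big)\le C\big(|\tilde z_i-\hat z_i|+\hat z_i\|\tilde z-\hat z\|_1\big).
\]

\emph{Part (ii).} In this part, the implied constants may depend on the same data as $C'$. Set $y_i=z_iw_i$ and $\Gamma=\chi P-\theta n\bar a/2$, so that $\Gamma\ge\theta\chi n/2$. From \eqref{sf},
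\begin{equation}\label{zy}
\dot z_i=-\tfrac12\theta ny_i+\epsilon z_i(g_i-\bar g),\qquad \dot y_i=-\Gamma y_i+\epsilon z_i\big(\chi e_i+(g_i-\bar g)w_i\big).
\end{equation}
Let $n^0,\bar a^0,\Gamma^0$ refer to the neutral solution with the same initial state. The initial values of $n$ and $\bar a=\chi I/T$ do not depend on $\epsilon$. By the proof of Lemma \ref{l1}, $n$ and $n^0$ stay above $\min(n(0),1/2)$. The equations
\[
\frac d{dt}\frac1n=-\rho\Big(\frac1n-1\Big)+O(\epsilon),\qquad \dot{\bar a}=\chi(s-P\bar a)+O(\epsilon),\qquad P\ge\theta n,
\]
then show that $n-n^0$, $\bar a-\bar a^0$ and $\Gamma-\Gamma^0$ are $O(\epsilon)$, uniformly for $t\ge0$. Define
\[
\psi(t)=\int_t^\infty\tfrac12\theta n^0(t')\,e^{-\int_t^{t'}\Gamma^0}dt'\in[0,1],\qquad\text{so that}\qquad\dot\psi=\Gamma^0\psi-\tfrac12\theta n^0 .
\]
In the neutral system, $z-\psi y$ is constant and $y\to0$. So $z^0$ exists and equals the neutral initial value of $z-\psi y$. The initial values of $z$ and $y$ depend on $\epsilon$ only through $J$, and they change by $O(\epsilon)$ in $\ell^1$. Hence $z^0=z(0)-\psi(0)y(0)+O(\epsilon)$.

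We now subtract \eqref{zy} for $Y$ and $\tilde Y$. We have $E(t)=O(e^{-\delta t/4})$ for all $t\ge0$, and $\|\tilde y\|_1=O(\epsilon)$ by Lemma \ref{l4}. Therefore, in $\ell^1$,
\[
\Delta\dot z=-\tfrac12\theta n^0\Delta y+O(\epsilon e^{-\delta t/4}),\qquad \Delta\dot y=-\Gamma^0\Delta y+O(\epsilon e^{-\delta t/4}).
\]
Thus $\Delta z-\psi\Delta y$ tends to zero and has derivative $O(\epsilon e^{-\delta t/4})$. Its initial value is consequently $O(\epsilon)$, which gives $\tilde z(0)=z^0+O(\epsilon)$. Gronwall's lemma in $\ell^1$ yields $\|\tilde z(\tau)-\hat z^0(\tau)\|_1=O(\epsilon e^{C\tau})$, and Theorem \ref{t1} completes the proof.

\emph{Part (iii).} This is the classical argument for infinite intervals \cite{Hop}. Let $v^0$ and $v^\epsilon$ be the vector fields of \eqref{rep} and \eqref{exact}. By linear stability, there are an inner product on $\{\sum_ix_i=0\}$, a number $\lambda>0$ and a closed ball $\mathcal U\subset\Sigma$ about the limit equilibrium such that
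\[
\big(v^0(z)-v^0(z'),\,z-z'\big)\le-2\lambda|z-z'|^2\qquad(z,z'\in\mathcal U).
\]
The difference $v^\epsilon-v^0$ has Lipschitz norm at most $C''\epsilon$. For small $\epsilon$, the field $v^\epsilon$ therefore satisfies the same inequality with $\lambda$ in place of $2\lambda$, and leaves $\mathcal U$ forward invariant. Its flow contracts $\mathcal U$ to an equilibrium.

At some fixed slow time, $\hat z^0$ lies in the concentric ball of half the radius. By (ii), $\tilde z$ is within $C''\epsilon$ of $\hat z^0$ up to that time. Afterwards $\frac d{d\tau}|\tilde z-\hat z^0|\le-\lambda|\tilde z-\hat z^0|+C''\epsilon$. We conclude with Theorem \ref{t1}. \qed

\section{Illustrations and interpretations}\label{s5}

\subsection{Global stability of the full system}

The fitness is controlled in Lipschitz norm, so the entropy argument for negative definite games \cite{HS} carries over to \eqref{sys}.

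\begin{prop}
Assume \eqref{thr}, and let $C$ be the constant of Theorem \ref{t1}. Suppose that for some $\kappa>C\eta$ we have $x^TBx\le-\kappa\|x\|_1^2$ whenever $\sum_ix_i=0$. Then all solutions of \eqref{sys} in which every strain is present converge to the same equilibrium.
\end{prop}

\begin{proof}
By Theorem \ref{t1}(ii),
\[
(z-z')\cdot\big(f^\epsilon(z)-f^\epsilon(z')\big)\le-(\kappa-C\eta)\|z-z'\|_1^2 .
\]
Since $f^\epsilon$ is continuous, it has a Nash equilibrium $z^*$, that is, $f_i^\epsilon(z^*)\le0$ for all $i$. This is a rest point of \eqref{exact}. Along an interior solution,
\[
\frac d{d\tau}\sum_iz_i^*\log z_i=(z^*-z)\cdot f^\epsilon(z)\ge(\kappa-C\eta)\|z-z^*\|_1^2 .
\]
The sum on the left is bounded above, and $z$ is Lipschitz in $\tau$. So $z\to z^*$, and Theorem \ref{t1}(iii) applies.
\end{proof}

\subsection{The logarithmic window cannot be extended}

\begin{prop}\label{p-log}
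There are fixed parameters with $N=3$ for which no solution of \eqref{rep} crosses the line $z_3=1/2$, while the following holds for every small $\epsilon$. System \eqref{sys} has a solution defined on $\R$, with $T\ge T^*/2$, such that
\[
z_3(0)=2/5,\qquad z_3(t_1)=3/5,\qquad 0<\epsilon t_1\le C\log(1/\epsilon).
\]
Thus every solution of \eqref{rep} makes an error of at least $1/10$ in $z_3$ at one of these two times.
\end{prop}

\begin{proof}
Take $R_0=2$ and $k=1$, so that $\theta=1/2$. For a small $\lambda>0$, let $\alpha_{ij}=1$ for all $i,j$, and
\[
b_3=\tfrac38\lambda,\qquad\nu_3=\lambda,\qquad u_{13}=-u_{23}=\lambda,\qquad\omega_{12}=-\omega_{21}=\lambda .
\]
All other entries are zero. The terms $b_3$ and $\nu_3$ cancel in \eqref{B}. Up to an additive constant, $B$ is a positive multiple of
\[
B^\sharp=\begin{pmatrix}0&4&-1\\-4&0&1\\-1&1&0\end{pmatrix}.
\]
In the coordinates $x=\log(z_2/z_1)$ and $y=\log(z_3/(1-z_3))$, the replicator equation of $B^\sharp$ is
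\[
x'=6z_3-4,\qquad y'=-\tanh(x/2)\tanh(y/2).
\]
The line $y=0$, which is $z_3=1/2$, is invariant.

The same system \eqref{sys} is also quasi-neutral around $k=1+\epsilon$, with amplitude $\lambda\epsilon$ and $\alpha=0$. For that reference, $\theta$ becomes $\theta_\epsilon=(1+\epsilon)/(2+\epsilon)$. The matrix \eqref{B} becomes a multiple of $B^\sharp$ with the number
\[
\big(\tfrac34-(1-\theta_\epsilon)(2-\theta_\epsilon)\big)/\theta_\epsilon=\epsilon+O(\epsilon^2)
\]
added to its third row. We apply Theorem \ref{t1} with this reference, and rescale time by a factor comparable to $\lambda\epsilon$. On the invariant simplex,
\[
x'=6z_3-4+O(\lambda\epsilon),\qquad y'=-\tanh(x/2)\tanh(y/2)+\epsilon\big(1+O(\lambda+\epsilon)\big).
\]
Fix $\lambda$ so that the last term is at least $\epsilon/2$ for all small $\epsilon$.

Start from $z_3=2/5$. As long as $x\ge2$ and $y\le0$, we have $y'\ge c|y|+\epsilon/2$. So $y$ reaches $0$ within a time $C_0\log(1/\epsilon)$, provided that $x\ge2$ meanwhile. Since $x'\ge-5$, this is ensured by taking $x(0)=2+5C_0\log(1/\epsilon)$. Afterwards $y$ remains positive.

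Until $z_3$ reaches $3/5$, we have $x'\le-1/3$. So $x\le-2$ after a time $O(\log(1/\epsilon))$, unless $z_3$ has already reached $3/5$. From then on $y'\ge cy+\epsilon/2$, and $z_3$ reaches $3/5$ within a further time $O(\log(1/\epsilon))$.
\end{proof}

\subsection{Variation in transmission from mixed coinfection only}

Suppose now that only the $p_{ij}$ vary, which is the case $\mathcal A=\{4\}$ of \cite{LGM}. With $\Omega=(\omega_{ij})$, we have $B=\frac\theta{\ell_0}(\Omega-\Omega^T)$ and $f^0=Bz$. If $Bz^*=0$ for an interior point $z^*\in\Sigma$, then \eqref{rep} conserves $\sum_iz_i^*\log z_i$ and predicts neutral oscillations \cite{AL}. We write $\langle x\rangle=\sum_iz_i^*x_i$, and products of vectors are taken componentwise.

The next result needs no smallness assumption. It parallels the known instability of zero-sum dynamics in discrete time \cite{AL,HS}.

\begin{thm}\label{t3}
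Let $\beta_i=R_0>1$, $m_i=m_{ij}=1$ and $k_{ij}=k>0$. Let $p_{ij}=p+W_{ij}\in(0,1)$, with $W^T=-W\ne0$. Assume that $\ker W$ is spanned by an interior point $z^*$ of $\Sigma$. Then every solution with all strains present either converges to the equilibrium $X^*(z^*)$, or satisfies $\min_iI_i(t)\to0$. The first alternative occurs only for a Lebesgue-null set of initial states.
\end{thm}

\begin{proof}
The identities of Section \ref{s23} remain valid, with $\epsilon=1$ and $\omega_{ij}=p_{ij}-1/2$. Here $\bar g=e=0$, so $n$, $s$ and $\bar a$ tend to $1$ exponentially. With $x_i=I_i/I$,
\begin{equation}\label{xz}
\dot x=\frac{\chi s}{\bar a}(z-x),\qquad \dot z=\theta n\bar a\big[(1-p)(z-x)+z\,(Wx)+x\,(Wz)\big].
\end{equation}
Since $G_i$ is bounded, \eqref{lift} shows that $a_i$ is bounded away from zero for large $t$. So $z_i/x_i=\bar a/a_i$ is bounded for large $t$. Put
\[
\phi=\chi(z/x-1)>-\chi,\qquad\pi=\theta Wx,\qquad\zeta=\phi-\pi,\qquad\xi_\pm=\chi\pm\theta(1-p)>0 .
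\]
We write $\doteq$ for equality up to an exponentially decaying term. From \eqref{xz},
\[
\tfrac d{dt}\log x\doteq\phi,\qquad \dot\pi\doteq\chi(\theta Wz-\pi),\qquad \dot\phi\doteq\theta(1-p)\phi+\chi\theta Wz-(\chi+\phi)\zeta .
\]
Subtracting the last two relations gives two forms of the same equation:
\begin{equation}\label{zeta}
\dot\zeta\doteq-(2\chi+\phi)\zeta+\xi_+\phi=-\phi\zeta-\xi_-\phi+2\chi\pi .
\end{equation}
Since $\langle\pi\rangle=0$, the second form gives $\frac d{dt}\langle\zeta+\xi_-\log x\rangle\doteq-\langle\phi\zeta\rangle$. We use the first form to differentiate $\langle\zeta^2\rangle$, and find
\[
\boxed{\ \mathcal L=\xi_+\langle\zeta+\xi_-\log x\rangle+\tfrac12\langle\zeta^2\rangle,\qquad \dot{\mathcal L}\doteq-\langle(2\chi+\phi)\zeta^2\rangle\le-\chi\langle\zeta^2\rangle .\ }
\]
So $\mathcal L$ has a limit in $[-\infty,\infty)$. If this limit is $-\infty$, then $\langle\log x\rangle\to-\infty$, because $\zeta$ is bounded. This is the second alternative.

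Otherwise $\int^\infty\langle\zeta^2\rangle\,dt<\infty$. Both $\zeta$ and $\phi$ have bounded derivatives for large $t$, so $\zeta\to0$. Integrating the first form of \eqref{zeta} over intervals of any fixed length then gives $\phi\to0$. Hence $Wx\to0$, so $x,z\to z^*$, and \eqref{sys} gives $X\to X^*(z^*)$.

It remains to show that this equilibrium is unstable. The variables $(I_i,J_i)_i$ form a closed system, so its eigenvalues are eigenvalues of the full linearization. The matrix $\theta\operatorname{diag}(z^*)W$ is similar to a nonzero real antisymmetric matrix. It therefore has an eigenvalue $\mathrm i\varpi$ with $\varpi$ real and nonzero, and the corresponding eigenvector has zero sum. Linearizing \eqref{xz} along this vector gives
\[
\lambda^2+\xi_-\lambda=\mathrm i\varpi(2\chi+\lambda),
\]
with discriminant $\xi_-^2-\varpi^2+2\mathrm i\varpi(4\chi-\xi_-)$.

For fixed $A\in\R$, the real part of $\sqrt{A+\mathrm iv}$ increases strictly with $|v|$. For $A=\xi_-^2-\varpi^2$, it equals $\xi_-$ at $v=2\varpi\xi_-$. Since $4\chi-\xi_->\xi_-$, one root $\lambda$ has positive real part. A solution that converges to $X^*(z^*)$ eventually lies in the local centre-stable manifold, which has positive codimension. The corresponding initial states lie in countably many preimages of this manifold under the flow, and so form a null set.
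\end{proof}

For general $\Omega$, the precedence effect $p_{ij}+p_{ji}$ depends on the pair of strains. The second-order term is then as follows.

\begin{thm}\label{t4}
Assume \eqref{thr} and $b=\nu=u=\alpha=0$. Then $\|f_i^\epsilon-f_i^0-\epsilon f_i^1\|\le C\epsilon\eta$, where
\begin{equation}\label{f1}
f^1=\frac\theta{\chi\ell_0}\Big[\Omega^T(zf^0)-f^0\,(\Omega z)-\frac1{2\chi}\big((f^0)^2+B(zf^0)\big)\Big].
\end{equation}
Suppose moreover that $N=3$ and that $\ker B$ is spanned by an interior point $z^*$ of $\Sigma$. Then, for $\epsilon$ small enough depending on the parameters, every solution of \eqref{exact} other than $z^*$ satisfies $\min_iz_i\to0$.
\end{thm}

\begin{proof}
We use $O(\cdot)$ as in Section \ref{s44}. Since $\bar g=e=0$, Lemma \ref{lR} gives $s=n=\bar a=1$ on $\cM$. Hence
\[
\dot w=-\chi w-(1+w)F,\qquad F=-\tfrac\theta2w+\epsilon\ell_0f^0+\epsilon\theta\big[w\,(\Omega z)-\Omega^T(zw)\big].
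\]
By \eqref{w1}, $w=-\epsilon f^0/\chi+O(\epsilon\eta)$. Put
\[
Q=\frac\theta\chi\big[\Omega^T(zf^0)-f^0\,(\Omega z)\big],\qquad R=\frac1\chi\big[(f^0)^2+B(zf^0)\big]-Q .
\]
Then $F=-\frac\theta2w+\epsilon\ell_0f^0+\epsilon^2Q+O(\epsilon^2\eta)$. Using $\chi\ell_0=\chi-\theta/2$, we get
\[
\frac d{dt}\Big(w+\frac\epsilon\chi f^0\Big)=-\chi\ell_0\Big(w+\frac\epsilon\chi f^0\Big)+\epsilon^2R+O(\epsilon^2\eta).
\]
Since $\dot R=O(\epsilon)$, Lemma \ref{lR} gives $w=-\epsilon f^0/\chi+\epsilon^2R/(\chi\ell_0)+O(\epsilon^2\eta)$. Substituting this in $F$ yields \eqref{f1}.

Now let $N=3$, and let the constants depend on the parameters. The diagonal of $\Omega$ cancels in \eqref{f1}. We may therefore choose it so that $\omega_{ij}=\frac{\ell_0}{2\theta}B_{ij}+\varsigma_i+\varsigma_j$ for all $i,j$ and some $\varsigma\in\R^3$. Using $\langle Bx\rangle=0$ for all $x$, and $\sum_iz_if_i^0=0$, we find
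\[
\langle f^1\rangle=\frac\theta{\chi\ell_0}\Big[\sum_i\varsigma_i(z_i-z_i^*)f_i^0-\Big(\frac{\ell_0}{2\theta}+\frac1{2\chi}\Big)\langle(f^0)^2\rangle\Big].
\]
The state $X^*(z^*)$ is an equilibrium of \eqref{sys}, so $f^\epsilon(z^*)=0$ by Theorem \ref{t1}(iii). The remainder $r=f^\epsilon-f^0-\epsilon f^1$ thus vanishes at $z^*$, and it satisfies $\sum_iz_ir_i=0$. Its Lipschitz bound gives $\langle r\rangle=(z^*-z)\cdot r=O(\epsilon^2\|z-z^*\|_1^2)$. Likewise $f^\epsilon-f^0=O(\epsilon\|z-z^*\|_1)$. Consequently the function
\[
H=\langle\log z\rangle+\frac{\epsilon\theta}{\chi\ell_0}\sum_i\varsigma_i(z_i^*\log z_i-z_i)
\]
satisfies, along interior solutions of \eqref{exact} and for small $\epsilon$,
\[
\frac{dH}{d\tau}=-\frac{\epsilon\theta}{\chi\ell_0}\Big(\frac{\ell_0}{2\theta}+\frac1{2\chi}\Big)\langle(Bz)^2\rangle+O(\epsilon^2\|z-z^*\|_1^2)\le-c'\epsilon\|z-z^*\|_1^2
\]
with $c'>0$. For small $\epsilon$, $H$ is strictly concave on the interior of $\Sigma$, with its maximum at $z^*$. An interior solution other than $z^*$ therefore stays away from $z^*$, and $H\to-\infty$ along it. This gives $\min_iz_i\to0$. For solutions on the boundary there is nothing to prove.
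\end{proof}

\section{Concluding remarks}\label{s6}

Under condition \eqref{thr}, the $N^2+N+1$ equations of the coinfection system have exactly the long-time behaviour of the replicator equation \eqref{exact}. Rare strains are followed with the same relative accuracy as common ones, and the condition does not deteriorate as strains are added.

The linear fitness of \cite{LGM} is the first term of the exact one. It describes every trajectory up to slow times of order $\log(1/\epsilon)$, and trajectories that converge to a linearly stable equilibrium for all time. Its structurally unstable predictions may fail. In particular, for three similar strains that differ only in transmission from mixed coinfection and dominate one another cyclically, the predicted cycles are replaced by an approach to the boundary of the simplex.

Some questions remain open. We have not determined the best constant $c$ in \eqref{thr}, and we prove only Lipschitz regularity of the invariant simplex. For more than three strains with pair-dependent precedence effects, \eqref{f1} gives the next term of the expansion, but we do not decide whether it can sustain stable oscillations. It would also be natural to seek uniform reductions for the spatial and host-structured models of \cite{LM,MG2,MCG}.

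\end{document}
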